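\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand*{\pc}{p_{\mathrm{c}}}
\newcommand*{\hpc}{\hat{p}_{\mathrm{c}}}
\newcommand*{\prob}[1]{\mathbb{P}(#1)}
\newcommand*{\probz}[1]{\mathbb{P}_{\mathbb{Z}}(#1)}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lem}[1]{Lemma~\ref{#1}}
\newcommand*{\thm}[1]{Theorem~\ref{#1}}

\title{The discretised ballistic annihilation threshold\\ exists and is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ballistic annihilation, each particle on the line is stationary with probability $p$ and otherwise moves left or right at unit speed, and colliding particles are destroyed. If the gaps between particles have an atomless law, there is a phase transition at $p=1/4$. If the law has atoms then three particles can be destroyed at once, and it was not known whether there is a single critical probability, even for particles started on the integers. We prove that there is one for every gap law, and that the survival probability is strictly increasing above it. For the integers the critical probability is the unique root of an explicit equation, and we raise its lower bound from $0.2354$ to $0.2400$; the known upper bound is $0.2406$. We also prove that constant gaps maximise the survival probability at every $p$, so that this root is the optimal lower bound on the threshold over all gap laws.
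\end{abstract}

\section{Introduction}
Ballistic annihilation starts from particles on the real line, separated by independent gaps with a common law $m$ on $(0,\infty)$. The particles are given independent velocities, equal to $0$ with probability $p$ and to each of $\pm1$ with probability $\frac{1-p}2$. A particle keeps its velocity until it takes part in a collision, at which point all the particles involved, whether two or three, are annihilated.

The process comes from the physics literature, where the gaps are exponential. After the two-speed case had been treated by Elskens and Frisch \cite{EF85}, Krapivsky, Redner and Leyvraz \cite{KRL95} and Droz, Rey, Frachebourg and Piasecki \cite{DRFP} predicted that stationary particles can survive forever precisely when $p>1/4$. Survival for $p$ greater than about $1/3$ was proved by Dygert et al.\ \cite{DKJRSZ} and by Sidoravicius and Tournier \cite{ST17}. Haslegrave \cite{H18} gave the first result in the other direction, showing that no particle survives if $p\leq0.21699$. The prediction was then confirmed in full by Sidoravicius and Tournier \cite{ST18} and in the joint paper of Haslegrave, Sidoravicius and Tournier \cite{HST}: the threshold is $1/4$ for every atomless $m$. Their method has since been applied to asymmetric \cite{JL}, coalescing \cite{BJLRR} and clustered \cite{JORR} systems.

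Less is known when $m$ has atoms, so that triple collisions occur. The basic example is the discretised process $m=\delta_1$ of Burdinski, Gupta and Junge \cite{BGJ}. If the rules are altered so that a randomly chosen moving particle escapes from each triple collision, then the threshold is again $1/4$ \cite{HST}, but under the original rules this is no longer true.

Let $\theta_m(p)$ be the probability that a given stationary particle is never annihilated, and put $\psi=\theta_{\delta_1}$. No coupling is known which shows that these functions are monotone, so a priori there are two thresholds,
\begin{gather*}
\pc^-(m):=\inf\{p:\theta_m(p)>0\}\,,\\
\pc^+(m):=\sup\{p:\theta_m(p)=0\}\,.
\end{gather*}
For the discretised process we call them $\hpc^-$ and $\hpc^+$. The conjecture of \cite{BGJ}, in the form recorded in \cite{H18}, is that $\hpc^-=\hpc^+<0.245$.

The first bounds were $\hpc^+\leq0.287$ \cite{BGJ} and $\hpc^-\geq0.2$ \cite{H18}. The best we know of are those of \cite[Section 7]{HST}, namely
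\begin{equation}0.2354<\hpc^-\leq\hpc^+<0.2406\,.\label{known}\end{equation}
Whether the two thresholds agree is left open there and by Junge and Lyu \cite{JL}. For arbitrary $m$, Junge and Lyu prove that $\theta_m$ is continuous and that $1/5\leq\pc^-(m)\leq\pc^+(m)\leq1/3$. They conjecture, for asymmetric velocities as well, that there is a single transition, located at the unique solution of a certain fixed-point equation.

We prove the conjecture for the discretised process, and the symmetric case of Junge and Lyu's conjecture for every $m$. There is always a single threshold $\pc(m)$, above which $\theta_m$ is strictly increasing (\thm{sharp}). The discretised threshold $\hpc$ can be computed to any accuracy, and exceeds $0.24$ (\thm{value}). Finally, $\theta_m\leq\psi$ for every $m$, and the possible values of $\pc(m)$ form exactly the interval $[\hpc,1/4]$ (\thm{extremal}).

\section{Results}
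Throughout, $0<p<1$ and $a:=\frac{1-p}2$. We mostly consider the process on the right half-line, whose $n$th particle $\bullet_n$ starts at $x_n=\xi_1+\cdots+\xi_n$, where the $\xi_i$ are independent with law $m$. Let $A$ be the index of the first particle to reach $0$, and let $D=x_A$ be the time at which it does so; both are infinite if there is no such particle. With $D'$ an independent copy of $D$, set
\[q:=\prob{D<\infty}\,,\qquad\sigma=\sigma(p):=\prob{D=D'<\infty}\,.\]
For the discretised process we write $\mathbb{P}_{\mathbb{Z}}$, $\hat q$ and $\hat\sigma$, and we set $q_n:=\probz{A=n}$. A stationary particle at $0$ survives exactly when neither half-line sends a particle to $0$, so
\begin{equation}\theta_m(p)=(1-q)^2\,.\label{theta}\end{equation}

To compare different gap laws we shall also need some \emph{variants} of the process; these can be ignored until \lem{compare}. In a variant the starting positions are either $x_n=\xi_1+\cdots+\xi_n$ for all $n$, or $x_n=n$ for all $n$. In both cases we call $\xi_n$ the \emph{label} of $\bullet_n$. A variant also has parameters $\chi_2,\chi_3,\ldots\in[0,1]$, which govern a triple collision between $\bullet_i$, $\bullet_j$ and $\bullet_k$, where $i<j<k$. If $\xi_{i+1}=\cdots=\xi_k$ then all three are annihilated. If not, all three are annihilated with probability $\chi_{k-i}$, and otherwise, as in \cite{HST}, a fair coin selects one of the two moving particles to be spared. The randomness needed for this is attached to the stationary particle $\bullet_j$. The original process has the first choice of positions and every $\chi_n$ equal to $1$.

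A \emph{block} is a finite sequence of consecutive particles, evolving on the line in the absence of all others. We use two simple facts about blocks.
\begin{itemize}
\item[(a)] At most one particle leaves any collision, so living particles never change order. In particular, if two particles are annihilated together, then every particle between them is annihilated earlier or in the same collision.
\item[(b)] If, before time $t$, no particle of a given set is annihilated together with a particle outside it, then deleting the set does not change the trajectories of the other particles before time $t$. This follows by considering the collisions in order.
\end{itemize}
Call a block \emph{null} if it has no survivors; the empty block is null. Call it a \emph{left block} if its last particle moves left and is the only survivor, and define \emph{right blocks} symmetrically. The \emph{span} of a left block $\bullet_1,\ldots,\bullet_n$ is $x_n$. The fate of a left-moving particle does not depend on the particles to its right, and any survivor to the left of a left-moving survivor is itself left-moving. Hence $A=n$ if and only if $\bullet_1,\ldots,\bullet_n$ is a left block.

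We count blocks using formal power series $X=\sum_{n\geq0}X_nz^n$ whose coefficients are finite signed measures on $[0,\infty)$, multiplied by convolution, with $1=\delta_0$. Such a series is invertible if $X_0$ is a nonzero multiple of $\delta_0$. We write $X\preceq Y$ if every $Y_n-X_n$ is a nonnegative measure, and $\|\cdot\|$ for the total variation norm. The series of a class of blocks has $n$th coefficient
\[\prob{\bullet_1,\ldots,\bullet_n\text{ is in the class, and }\xi_1+\cdots+\xi_n\in\cdot\,}\,.\]
Thus a single particle has series $L:=mz$, and the nonempty blocks have series $U:=L/(1-L)$. Since the partial sums of the labels are strictly increasing,
\begin{equation}\sum\nolimits_nU_n\{x\}=\prob{\xi_1+\cdots+\xi_n=x\text{ for some }n\geq1}\leq1\quad\text{for every }x\,.\label{renewal}\end{equation}

Let $f$ be the series of left blocks. By reflection it is also the series of right blocks. Then $f^2$ counts ordered pairs of independent left blocks. Let $s$ count those pairs whose spans are equal, where a pair with $n$ particles in total has weight $1$ if its $n$ labels are all equal and weight $\chi_n$ otherwise. For the original process,
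\begin{equation}f_n=\prob{A=n,\,D\in\cdot\,}\quad\text{and}\quad s_n=\sum_{j+k=n}\sum_xf_j\{x\}f_k\{x\}\,\delta_{2x}\,,\label{original}\end{equation}
so that $\sum_n\|f_n\|=q$ and $\sum_n\|s_n\|=\sigma$.

Our starting point is an equation relating $f$ and $s$. When $s=0$ it is the equation of \cite[Theorem 2]{HST} and \cite{HT}. The proof uses a decomposition similar to the skyline of those papers, together with a reflection argument which goes back to \cite{H18,ST18}.
\begin{lemma}\label{equation}In every variant, $2f=U(1-f)^2h$, where $h:=1-p(1+f)^2-ps$.\end{lemma}
\begin{proof}
Let $E$ be the series of null blocks. We count two classes of blocks, and then eliminate $E$.

First consider an arbitrary block. Its survivors, read from left to right, are some left-moving particles, then some stationary ones, then some right-moving ones. Cut the block after each left-moving survivor, on both sides of each stationary survivor, and before each right-moving survivor. By (a) and (b) we obtain a sequence of left blocks, then a nonempty sequence of null blocks separated by single stationary particles, then a sequence of right blocks. Conversely, the pieces of any such concatenation do not interact. Indeed, a null block stays within the interval spanned by its starting positions, a left block cannot be caught from the right, and a right block cannot be caught from the left. Hence
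\begin{equation}\frac1{1-L}=\frac1{1-f}\cdot\frac{E}{1-pLE}\cdot\frac1{1-f}\,.\label{all}\end{equation}

Next consider blocks in which $\bullet_1,\ldots,\bullet_{n-1}$ is null and the last particle $\bullet_n$ moves left. These have series $aLE$. By (b), those in which $\bullet_n$ survives are exactly the left blocks. Suppose instead that $\bullet_n$ is annihilated, at time $t$. Before time $t$ the other particles evolve as in the null block. If $\bullet_n$ collided only with a right-moving particle, then by (a) that particle would be the rightmost one left in the null block, and would survive there. So $\bullet_n$ is annihilated with a stationary particle $\bullet_j$, and $t=x_n-x_j$. In the null block $\bullet_j$ is annihilated no earlier than time $t$, which is too late for any left-moving particle of that block. It is therefore hit by a right-moving particle $\bullet_i$, with
\begin{equation}x_j-x_i\geq x_n-x_j\,.\label{race}\end{equation}
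By (a) and (b), $\bullet_{j+1},\ldots,\bullet_n$ is a left block, $\bullet_i,\ldots,\bullet_{j-1}$ is a right block, and $\bullet_1,\ldots,\bullet_{i-1}$ is null.

Conversely, suppose that these three blocks are of these types, that $\bullet_j$ is stationary, and that \eqref{race} holds. Then $\bullet_1,\ldots,\bullet_{n-1}$ is null, being a concatenation of three null blocks, and $\bullet_n$ reaches $\bullet_j$. It is annihilated there if \eqref{race} is strict. If equality holds, it is annihilated there with probability $\frac12+\frac w2$, where $w=1$ if $\xi_{i+1}=\cdots=\xi_n$ and $w=\chi_{n-i}$ otherwise. Now reflect the right block, giving its particles the labels $\xi_j,\ldots,\xi_{i+1}$. The two sides of \eqref{race} become the spans of two independent left blocks, and $w$ is the weight of this pair in $s$. By symmetry, the pairs with strict inequality together with half of the tied pairs contribute $f^2/2$. The velocity of $\bullet_j$ and the remaining label $\xi_i$ contribute $pL$. Since $j$ and $i$ are determined by the place where $\bullet_n$ is annihilated, nothing is counted twice, and
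\begin{equation}aLE=f+\tfrac12pLE(f^2+s)\,.\label{probe}\end{equation}

Equation \eqref{probe} rearranges to $LEh=2f(1-pLE)$, while \eqref{all} gives $LE=U(1-f)^2(1-pLE)$. Substituting the latter into the former and cancelling $1-pLE$ completes the proof.
\end{proof}

This expresses $q$ in terms of $\sigma$. The fact that $1+q$ takes one of the two values below is known \cite{JL}; compare also \cite[Section 7]{HST}.
\begin{lemma}\label{formula}In the original process, $1+q=\min\bigl(2,\sqrt{1/p-\sigma}\bigr)$.\end{lemma}
\begin{proof}
Put $F(z)=\sum_n\|f_n\|z^n$ and $S(z)=\sum_n\|s_n\|z^n$. Replacing every measure in \lem{equation} by its total mass gives
\begin{equation}2(1-z)F=z(1-F)^2\bigl(1-p(1+F)^2-pS\bigr)\qquad(0\leq z\leq1)\,.\label{scalar}\end{equation}
For $0<z<1$ we have $0<F<1$, so the last factor is positive. Letting $z\uparrow1$ shows that $p((1+q)^2+\sigma)\leq1$. Taking $z=1$ shows that equality holds unless $q=1$.
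\end{proof}

The difficulty is now that $\sigma$ depends on $p$, so that $1/p-\sigma$ might cross the level $4$ several times. The key to ruling this out is that the response of $f$ to a change of parameters is dominated by $U$. The coefficients of $f$ and $s$ are polynomials in $p$ and the $\chi_n$, so they may be differentiated.
\begin{lemma}\label{response}In every variant there is a series $K$ such that, if a prime denotes differentiation with respect to $p$ or to one of the $\chi_n$, then
\begin{equation}f'=-K\bigl((1+f)^2p'+(ps)'\bigr)\,.\label{derivative}\end{equation}
Moreover,
\begin{equation}-aU\preceq K\preceq\tfrac12U\quad\text{and}\quad-\tfrac12U\preceq K(1+f)^2\preceq\tfrac12U\,.\label{kernel}\end{equation}
\end{lemma}
\begin{proof}
Define
\[\Delta:=h+2pf(1-f)=1-p-3pf^2-ps\,,\qquad M:=\frac f{(1-f^2)\Delta}\,,\qquad K:=M(1-f)^2\,,\]
and
\[B:=\frac{1+f}{1-f}+\frac{2pf(1+f)}h=\frac{(1+f)\Delta}{(1-f)h}\,.\]
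Write $J=(1+f)^2p'+(ps)'$, so that $h'=-2p(1+f)f'-J$. Differentiating the equation of \lem{equation} gives
\[f'=f\Bigl(\frac{h'}h-\frac{2f'}{1-f}\Bigr)\,.\]
Thus $Bf'=-fJ/h$, which is \eqref{derivative}.

Since $f,s\succeq0$, expanding in geometric series shows that $M\succeq0$ and $1/h\succeq1/(1-p)$. \lem{equation} says that $\frac12U=MB$. Using the first expression for $B$, and $2+\frac{2p}{1-p}=\frac1a$, we obtain
\[\tfrac12U\succeq M\bigl(1+f/a+2f^2+2f^4\bigr)\,.\]
In particular $M(1+f^2)\preceq\frac12U$ and $2Mf\preceq aU$, which give the bounds on $K=M(1+f^2)-2Mf$. Also $M(1+2f^2+f^4)\preceq\frac12U$, which gives the bounds on $K(1+f)^2=M(1-2f^2+f^4)$.
\end{proof}

We can now show that there is only one transition.
\begin{theorem}\label{sharp}For every $m$, the equation $p(4+\sigma(p))=1$ has a unique solution $\pc(m)$, and it lies in $[1/5,1/4]$. If $p\leq\pc(m)$ then $\theta_m(p)=0$. If $p>\pc(m)$ then
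\[\theta_m(p)=\Bigl(2-\sqrt{1/p-\sigma(p)}\Bigr)^2>0\,.\]
This function is strictly increasing, and is of order $(p-\pc(m))^2$ as $p\downarrow\pc(m)$. In particular, $\pc^-(m)=\pc^+(m)=\pc(m)$.\end{theorem}
\begin{proof}
We differentiate with respect to $p$ in the original process. Fix $N$ and let $T=\sum_{n\leq N}\|s_n'\|$, which is finite. Writing $|X|$ for the series of total variation measures of the $X_n$, \lem{response} gives $|f'|\preceq\frac12U(1+s+p|s'|)$. By \eqref{renewal} it follows that
\[\sum_{k\leq N}\bigl|f_k'\{x\}\bigr|\leq\tfrac12(1+\sigma+pT)\quad\text{for every }x\,.\]
Differentiating the bilinear expression for $s_n$ in \eqref{original}, we deduce that
\[T\leq2\sum_x\sum_{j\leq N}f_j\{x\}\sum_{k\leq N}\bigl|f_k'\{x\}\bigr|\leq q(1+\sigma+pT)\,.\]
By \lem{formula}, $1+\sigma\leq1/p$ and $pq\leq p(1+q)^2/4\leq1/4$. Therefore $T\leq\frac1{4p^2}+\frac T4$, that is, $T\leq\frac1{3p^2}$.

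The derivative of the polynomial $\sum_{n\leq N}\|s_n\|$ is at most $T$ in absolute value. Integrating, and then letting $N\to\infty$, gives
\begin{equation}\bigl|\sigma(p_1)-\sigma(p_2)\bigr|\leq\frac13\Bigl(\frac1{p_1}-\frac1{p_2}\Bigr)\quad\text{whenever }p_1<p_2\,.\label{lipschitz}\end{equation}
So $\Phi(p):=1/p-\sigma(p)$ is continuous and strictly decreasing, and $\Phi(p_1)-\Phi(p_2)$ lies between $\frac23$ and $\frac43$ times $1/p_1-1/p_2$. As $0\leq\sigma\leq1$, we have $\Phi(1/5)\geq4\geq\Phi(1/4)$. All the assertions now follow from \lem{formula} and \eqref{theta}.
\end{proof}
\begin{remark}For symmetric velocities the fixed-point equation of \cite{JL} reads $p(4+\sigma/q^2)=1$. Since $q=1$ for $p\leq\pc(m)$, and $\sigma/q^2\geq\sigma$ always, its unique solution is also $\pc(m)$.\end{remark}

To locate $\hpc:=\pc(\delta_1)$ we must control the tail of the sum $\hat\sigma=\sum_nq_n^2$. We do so by a rotation argument in the spirit of the cycle lemma \cite{DM47}.
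\begin{lemma}\label{cycle}$q_n\leq a/n$ for every $n\geq1$.\end{lemma}
\begin{proof}
Let $e$ be the probability that $\bullet_1,\ldots,\bullet_{n-1}$ is null in the discretised process. By (b), $q_n\leq ae$. Now run the particles $\bullet_1,\ldots,\bullet_n$ on the circle $\mathbb{R}/n\mathbb{Z}$. By rotational symmetry, the probability that $\bullet_n$ is the only survivor is at most $1/n$.

If $\bullet_1,\ldots,\bullet_n$ is a left block, then on the line the first $n-1$ particles stay in $[1,n-1]$ and are all gone once $\bullet_n$ has passed $1$. The evolution on the circle is then the same, and $\bullet_n$ is the only survivor. The same conclusion holds for the mirror image of this event, in which $\bullet_n$ moves right. It also holds if $\bullet_n$ is stationary and $\bullet_1,\ldots,\bullet_{n-1}$ is null. These three events are disjoint, so
\[1/n\geq2q_n+pe\geq(2+p/a)q_n=q_n/a\,.\qedhere\]
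\end{proof}

For the discretised process $F=\sum_nq_nz^n$ and $S=\sum_nq_n^2z^{2n}$, and \eqref{scalar} can be written as
\begin{equation}2F=z\bigl(1-p+(1+2p)F^2-pF^4-pS(1-F)^2\bigr)\,.\label{recursion}\end{equation}
This determines the polynomials $q_n=q_n(p)$ recursively, beginning with
\begin{equation}q_1=a\,,\qquad q_2=0\,,\qquad q_3=a^2(1-a)\,,\qquad q_4=pa^3\,.\label{first}\end{equation}
\begin{theorem}\label{value}We have $\psi(p)>0$ if and only if $p>\hpc$, where $\hpc$ is the unique root in $(0,1)$ of
\[p\Bigl(4+\sum\nolimits_{n\geq1}q_n(p)^2\Bigr)=1\,.\]
It can be computed to any prescribed accuracy from finitely many of the $q_n$, and
\[0.2400<\hpc<0.2406\,.\]
\end{theorem}
\begin{proof}
The first statement is a case of \thm{sharp}. By \lem{cycle},
\begin{equation}0\leq\hat\sigma-\sum_{n\leq N}q_n^2\leq\sum_{n>N}\frac{a^2}{n^2}\leq\frac{a^2}{N+1/2}\,,\label{tail}\end{equation}
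and together with \eqref{lipschitz} this determines $\hpc$ up to an explicit error of order $1/N$. At $p=0.24$ we have $a=0.38$, and \eqref{recursion} gives the following values, rounded up.
\[\begin{array}{c|cccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
10^4q_n&3800&0&896&132&454&106&274&95&190&81&139&72&108&63
\end{array}\]
Hence $\sum_{n\leq14}q_n^2<0.1565$. Since $0.38^2/14.5<0.01$, \eqref{tail} gives $\hat\sigma(0.24)<0.1665<1/6$. Thus $0.24\,(4+\hat\sigma(0.24))<1$, and $\hpc>0.24$. The upper bound is quoted from \eqref{known}. (The single term $q_1^2$ already gives $\hpc<0.242$, which is enough for the conjecture.)
\end{proof}

It remains to compare a general gap law with the discretised process. Consider the variant with $x_n=n$ and every $\chi_n=1$. This is the discretised process carrying independent labels of law $m$, so its two series are
\[g:=\sum_nq_nL^n\quad\text{and}\quad r:=\sum_nq_n^2L^{2n}\,.\]
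In any variant, a block whose labels are all equal evolves, up to scale, as in the discretised process. Pairs of blocks with all labels equal therefore make the same contribution to $s$ in every variant, namely
\[s^0:=\sum_nq_n^2z^{2n}\sum_xm\{x\}^{2n}\delta_{2nx}\,.\]
In particular $s^0\preceq s$ and $s^0\preceq r$.
\begin{lemma}\label{compare}In the original process, $f-g\preceq pU\bigl(a(s-s^0)+\frac12(r-s^0)\bigr)$.\end{lemma}
\begin{proof}
If every $\chi_n$ is $0$ then $s=s^0$. The equation of \lem{equation} determines $f$ from $s$ recursively, so in this case both choices of positions give the same series of left blocks, say $f^0$.

Fix either choice of positions. For any parameters we have $s_n=s_n^0+\chi_nt_n$, where $t_n$ is a nonnegative measure. It depends only on the $\chi_k$ with $k<n$, because both blocks in a pair counted by $s_n$ have fewer than $n$ particles. Raise $\chi_2,\chi_3,\ldots$ from $0$ to $1$ one at a time, in this order. While $\chi_n$ is being raised, $s_k$ does not change for $k<n$, and equals $s_k^0$ for $k>n$. So the derivative of $s$ with respect to $\chi_n$ is $t_nz^n$, where $t_n$ already has its final value. By \lem{response},
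\[-\tfrac12pUt_nz^n\preceq f'\preceq paUt_nz^n\]
throughout this stage. Integrate over each stage and sum over $n$, noting that each coefficient changes in only finitely many stages. For the original positions the upper bound gives $f-f^0\preceq paU(s-s^0)$. For the positions $x_n=n$ the lower bound gives $f^0-g\preceq\frac12pU(r-s^0)$. Adding these proves the lemma.
\end{proof}

We shall show that passing from unit gaps to random labels makes ties less likely by more than the error in \lem{compare} can restore.
\begin{theorem}\label{extremal}For every $m$ and every $p$ we have $\theta_m(p)\leq\psi(p)$. Furthermore,
\[\hpc\leq\pc(m)\leq1/4\,,\]
with equality on the left if and only if $m$ is a point mass, and on the right if and only if $m$ is atomless. Every value in $[\hpc,1/4]$ is attained.\end{theorem}
\begin{proof}
A point mass gives the discretised process up to scale, so suppose that $\eps:=\prob{\xi_1\neq\xi_2}>0$. The main step is to prove that
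\begin{equation}d:=\sigma-\hat\sigma<0\quad\text{for every }p\geq1/5\,.\label{goal}\end{equation}
For measures $\alpha$ and $\beta$ write $\ip\alpha\beta=\sum_x\alpha\{x\}\beta\{x\}$. Let $\mu=\sum_nf_n$ and $\nu=\sum_ng_n$, so that $\sigma=\ip\mu\mu$, and define
\[G:=\hat\sigma-\ip\nu\nu\,,\qquad\eta:=\hat\sigma-\sum_n\|s_n^0\|\,,\qquad Q:=\min(1,p^{-1/2}-1)\,,\qquad\gamma:=Q-a+a\eps/2\,.\]
Both $\mu$ and $\nu$ dominate $f_1=g_1=am$. Their masses are $q$ and $\hat q$, which are at most $Q$ by \lem{formula}.

Let $\lambda$ be the sum of the coefficients of $a(s-s^0)+\frac12(r-s^0)$. This is a nonnegative measure on $(0,\infty)$ with mass $a(\eta+d)+\eta/2$. For $u>0$, \eqref{renewal} shows that $\sum_nU_n\{x-u\}\leq\prob{\xi_1<x}$, so \lem{compare} gives
\[\mu\{x\}-\nu\{x\}\leq p\|\lambda\|\,\prob{\xi_1<x}\,.\]
We multiply by $\mu\{x\}+\nu\{x\}$ and sum over $x$. Since $\sum_xm\{x\}\prob{\xi_1<x}\leq\prob{\xi_1<\xi_2}=\eps/2$, and each of $\mu-am$ and $\nu-am$ has mass at most $Q-a$, we obtain $d+G=\ip\mu\mu-\ip\nu\nu\leq2p\gamma\|\lambda\|$. Equivalently,
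\[(1-2pa\gamma)\,d\leq p(2-p)\gamma\eta-G\,.\]
As $\gamma\leq1$, the factor on the left is positive. So \eqref{goal} will follow from
\begin{equation}p(2-p)\gamma\eta<G\,.\label{enough}\end{equation}
Since $a\leq0.4$, it follows from \eqref{first} for $n\leq4$, and from \lem{cycle} for $n\geq5$, that
\begin{equation}q_n\leq0.24\,a\quad\text{for all }n\geq2\,.\label{small}\end{equation}

We first bound $G$ from below. Let $P_{nk}=\prob{x_n=\tilde x_k}$, where $(\tilde x_k)$ is an independent copy of $(x_n)$. This matrix is symmetric with row sums at most $1$, and $\ip\nu\nu=\sum_{n,k}P_{nk}q_nq_k$. Hence
\[G=\sum_n\Bigl(1-\sum_kP_{nk}\Bigr)q_n^2+\sum_{n<k}P_{nk}(q_n-q_k)^2\,,\]
where every term is nonnegative. Here $P_{11}=1-\eps$, and $\zeta:=\sum_{k\geq2}P_{1k}\leq\prob{\tilde x_1<x_1}=\eps/2$. Keeping only the terms with $n=1$ and using \eqref{small}, we find
\begin{equation}G\geq(\eps-\zeta)a^2+\zeta(0.76\,a)^2\geq0.7888\,\eps a^2\,.\label{gain}\end{equation}

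Next we bound $\eta$, which equals $\sum_nq_n^2\,\prob{\xi_1,\ldots,\xi_{2n}\text{ are not all equal}}$. If $2n$ numbers are not all equal, then at least $2n-1$ of the $n(2n-1)$ pairs among them are unequal. By Markov's inequality the last probability is therefore at most $\min(1,n\eps)$. For $n\geq2$, \lem{cycle} and \eqref{small} give $q_n\min(1,n\eps)\leq a\min(0.24,\eps)$, so
\[\eta\leq\eps a^2+a(Q-a)\min(0.24,\eps)\,.\]
Writing $y=Q/a\geq1$, we deduce that $\gamma\eta\leq\eps a^3\phi(\eps)$, where
\[\phi(\eps):=\Bigl(y-1+\frac\eps2\Bigr)\Bigl(1+(y-1)\min\Bigl(1,\frac{0.24}\eps\Bigr)\Bigr)\,.\]
We claim that $y\leq8/3$ and $p(2-p)Q\leq7/16$. For $p\leq1/4$ these are immediate from $Q=1$. For $p\geq1/4$ they follow from $y=2/(\sqrt p+p)$ and $pQ=\sqrt p(1-\sqrt p)\leq1/4$. The function $\phi$ is increasing on $(0,0.24]$ and convex on $[0.24,1]$, with
\[\phi(0.24)=y(y-0.88)\leq1.8\,y\quad\text{and}\quad\phi(1)\leq y(0.76+0.24\,y)\leq1.4\,y\,.\]
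Thus $\phi\leq1.8\,y$ throughout, and
\[p(2-p)\gamma\eta\leq1.8\,p(2-p)Q\,\eps a^2\leq0.7875\,\eps a^2\,.\]
Comparison with \eqref{gain} proves \eqref{enough}, and hence \eqref{goal}.

By \lem{formula} and \eqref{theta}, \eqref{goal} gives $\theta_m(p)\leq\psi(p)$ for $p\geq1/5$, and for smaller $p$ both sides vanish. At $p=\hpc$ it gives $p(4+\sigma)<1$, so $\pc(m)>\hpc$. By \thm{sharp}, $\pc(m)\leq1/4$, with equality exactly when $\sigma(1/4)=0$. If $m$ is atomless then so is $\mu$, and $\sigma=0$; otherwise $\sigma\geq a^2\ip mm>0$.

Finally, fix $p\in[\hpc,1/4]$, so that $0\leq1/p-4\leq\hat\sigma(p)$. Let $m=t\delta_1+(1-t)m_0$ with $m_0$ atomless. The atoms of $\mu$ come only from blocks with all gaps equal to $1$, so $\sigma=\sum_nq_n^2t^{2n}$. This equals $1/p-4$ for some $t\in[0,1]$, and for that $t$ we have $\pc(m)=p$.
\end{proof}

Together, Theorems \ref{sharp}, \ref{value} and \ref{extremal} show that every gap law satisfies
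\[0.2400<\hpc\leq\pc^-(m)=\pc^+(m)\leq0.25\,,\]
and that neither $\hpc$ nor $0.25$ can be improved. Further digits of $\hpc$ require only more terms of \eqref{recursion}, but we have not found a closed form for it. The conjecture of \cite{JL} for asymmetric velocities is not settled by our argument, since \eqref{probe} relies on the two sides of \eqref{race} having the same law.

\end{document}
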